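\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\title{Transfer categories and the algebra of equivariant operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\s}[1]{\mathscr{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\TrCat}{\mathbf{TrCat}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Einf}{\mathscr{E}_\infty}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
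\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\begin{document}

\begin{abstract}
A transfer system records which norms an $N_\infty$ operad has. We replace this relation with a space of norms for each inclusion of subgroups, and prove that the resulting \emph{transfer categories} classify all one-colored $G$-$\infty$-operads that absorb the $E_\infty$ operad under the Boardman--Vogt tensor product. We then attach an $H$-space to a reduced $G$-operad for each subgroup $H$, and prove that tensor products go to topological joins. This extends the $\infty$-categorical Blumberg--Hill conjecture from $N_\infty$ operads to all reduced $G$-operads.

We also show that an $N_\infty$ algebra in any $G$-symmetric monoidal $\infty$-category is a commutative algebra together with finitely many equivariant norm maps, whose coherences are indexed by order complexes of subgroups.
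\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivariant multiplication consists of products and norms. For a finite group $G$, the $N_\infty$ operads of Blumberg and Hill \cite{BH} describe the case in which the products commute and each norm, if it is present at all, is coherently unique. These operads are classified by the finite lattice of transfer systems \cite{BH,BP,GuW,RuComb,BBR,RuDet}. Rubin \cite{RuCat} realized the algebra of this lattice by constructions on discrete operads. In particular, he showed that a derived tensor product realizes the join. Blumberg and Hill had conjectured that joins correspond to Boardman--Vogt tensor products \cite[Conjecture 6.27]{BH}, and Stewart \cite{St2} proved this for the tensor product of $G$-$\infty$-operads.

This picture leaves three questions open. The first is what happens when norms are not unique. In the little disks operad of a representation $V$, the norms from $K$ to $H$ are parametrized by the points of $V$ whose stabilizer in $H$ is $K$. Adding trivial summands to $V$ makes the products commute, but it does not change these spaces. What classifies operads of this kind? The second question is what the tensor product does to spaces of norms. Apart from additivity theorems for little disks \cite{Sz}, the general results that we know of are connectivity estimates \cite{St3}. The third question concerns algebras. A transfer system is a finite object, while an $N_\infty$ algebra has operations and coherences in every arity. What does it take to put norms on a given commutative algebra? There are answers for ordinary categories \cite{HH,RuNorm}, and Yang \cite{Yang} gave a homotopy coherent answer for $C_p$-spectra.

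We approach all three questions by categorifying transfer systems themselves. A transfer system is a partial order on the subgroups of $G$ that is closed under conjugation and restriction. A \emph{transfer category} is a simplicial category $A$ on the subgroups of $G$ that is equipped with conjugation and restriction maps (Definition \ref{defn:trcat}). We think of $A(K,H)$ as a space of norms from $K$ to $H$.

We work with the $G$-$\infty$-operads of Nardin and Shah \cite{NS}, which we simply call $G$-operads. We write $\s O(T)$ for the space of operations whose arity is the finite $H$-set $T$, and $\Einf$ for the $N_\infty$ operad with no nontrivial norms. The following result combines Proposition \ref{prop:env} and Theorem \ref{thm:class}.

\begin{thmA}
Let $G$ be a finite group.
\begin{enumerate}
\item The $\infty$-category of one-colored $G$-operads $\s O$ such that $\s O\simeq\s O\otimes\Einf$ is equivalent to the $\infty$-category of $G$-transfer categories. The transfer category of $\s O$ has morphism spaces $\s O(H/K)$.
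\item For every unital $G$-operad $\s O$ and every finite $H$-set $T$,
\[
(\s O\otimes\Einf)(T)\simeq\prod_{\text{orbits }U\subset T}\s O(U).
\]
\end{enumerate}
\end{thmA}

The classification of $N_\infty$ operads is the part of (1) in which every morphism space is empty or contractible. Stewart \cite{St2} showed that $-\otimes\Einf$ is a smashing localization and characterized its local objects by a property of their algebras. Theorem A classifies the one-colored local objects and computes the localization.

Next, we attach to a reduced $G$-operad $\s O$ an $H$-space $S^H(\s O)$ for each $H\subset G$, which we call its \emph{sphere} at $H$. The $L$-fixed points of $S^H(\s O)$ classify the nontrivial norms into $H$ whose source contains $L$ (Definition \ref{defn:sphere}). The next result is Theorem \ref{thm:join} and Corollary \ref{cor:BH}.

\begin{thmB}
Let $\s O$ and $\s P$ be reduced $G$-operads.
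\begin{enumerate}
\item For every $H\subset G$, there is a natural equivalence of $H$-spaces
\[
S^H(\s O\otimes\s P)\simeq S^H(\s O)*S^H(\s P),
\]
where $*$ is the topological join. In particular, if $K$ is maximal in $H$, then $(\s O\otimes\s P)(H/K)\simeq\s O(H/K)*\s P(H/K)$.
\item Suppose that $\s O\simeq\s O\otimes\Einf$. Then $\s O\otimes\s P$ is an $N_\infty$ operad if and only if every fixed point space of each of these joins is empty or contractible.
\end{enumerate}
\end{thmB}

The spheres of an $N_\infty$ operad are universal spaces for families, so Theorem B contains Stewart's form of the Blumberg--Hill conjecture. It also shows that the commutative $G$-operad has tensor square roots that are not $N_\infty$ operads (Example \ref{ex:root}). A nonequivariant precedent is the theorem of Fiedorowicz and Vogt \cite{FV} that, under suitable hypotheses, the binary operations in a tensor product form a join. Schlank and Yanovski \cite{SY} also point out the analogy with joins. Theorem B concerns the $\infty$-categorical tensor product, and we make no claim about the point-set one.

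Finally, we turn to algebras. For a transfer $K\to H$ in a transfer system $I$, let $\Delta_I(K,H)$ be the order complex of the poset of subgroups $L$ such that $K<L<H$ and $L\to H$. Let $W=(N_GK\cap N_GH)/K$. We prove the following in \S\ref{sec:alg}.

\begin{thmC}
Let $\s C$ be a $G$-symmetric monoidal $\infty$-category, and let $R$ be a commutative algebra in $\s C_G$. The space of $N_\infty$ structures of type $I$ that extend $R$ is the top of a finite tower that starts with a point. The tower has one stage for each conjugacy class of nontrivial transfers $K\to H$ in $I$. The fibers of this stage are the spaces of homotopy $W$-equivariant lifts in squares
\[
\begin{CD}
\Delta_I(K,H) @>>> \Map_{\CAlg(\s C_H)}(N_K^HR,R)\\
@VVV @VVV\\
* @>>> \displaystyle\lim_{H/M,\ M<H}\Map_{\CAlg(\s C_M)}(\res^H_MN_K^HR,R).
\end{CD}
\]
In particular, a stage is an equivalence whenever $\Delta_I(K,H)$ is contractible.
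\end{thmC}

The top map consists of the composites of norms that have already been chosen, and the bottom map is prescribed by the double coset formula. For the complete transfer system on a $p$-group, only the elementary abelian sections contribute, and their coherences are Tits buildings. For $C_{p^n}$, a normed structure consists of $n$ independent choices (Corollary \ref{cor:cyclic}). The tower is built from latching and matching objects, like the arity tower of G\"oppl and Weiss \cite{GoW}. Theorem A is what makes it finite.

\subsection*{Organization}
In \S\ref{sec:back}, we fix conventions on $G$-operads and state the results that we quote. We introduce transfer categories in \S\ref{sec:trcat} and relate them to operads in \S\ref{sec:class}. We define spheres in \S\ref{sec:sphere} and compute the spheres of a tensor product in \S\ref{sec:join}. Algebras are treated in \S\ref{sec:alg}. Appendix \ref{app} contains the two calculations on which the classification rests.

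\section{Equivariant $\infty$-operads}\label{sec:back}

This section contains no new results. We recall the definition of a $G$-operad in \S\ref{subsec:op}, and the formal properties of the tensor product in \S\ref{subsec:ten}.

\subsection{Operads over spans}\label{subsec:op}
Let $\s S$ be the $\infty$-category of spaces, and let $\CMon$ be that of commutative monoids in $\s S$. A \emph{$G$-space} is a presheaf of spaces $Z$ on the orbit category $\Orb$, and $Z^L$ denotes its value on $G/L$. We write $K<H$ for a proper inclusion of subgroups.

Let $\FF$ be the category of finite $G$-sets, and let $\Span$ be the $(2,1)$-category of spans $X\leftarrow T\to Y$ in $\FF$. Such a span is \emph{inert} if $T\to Y$ is an isomorphism. The disjoint union is both a product and a coproduct in $\Span$.

\begin{defn}[\cite{NS,BHS}]\label{defn:op}
A \emph{$G$-operad} is a functor of $\infty$-categories $p:\s O\to\Span$ such that:
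\begin{enumerate}
\item inert spans have $p$-cocartesian lifts, which we call \emph{inert morphisms};
\item for each finite disjoint union $X=\coprod X_i$, these lifts induce an equivalence of fibers $\s O_X\simeq\prod\s O_{X_i}$;
\item for each $d\in\s O_X$, the inert morphisms $d\to d_i$ exhibit $d$ as a product.
\end{enumerate}
A map of $G$-operads is a functor over $\Span$ that preserves inert morphisms. We write $\Op_G$ for the resulting $\infty$-category. A \emph{$G$-symmetric monoidal $\infty$-category} is a $G$-operad $\s C$ for which $p$ is a cocartesian fibration. We write $\s C_H$ for its fiber over $G/H$, and $N_K^H:\s C_K\to\s C_H$ for its norm functors.
\end{defn}

The inert spans form a $G$-operad $\triv=\FF^{\op}$. A map $\triv\to\s O$ is the same as an object over $G/G$. A $G$-operad equipped with such a map is \emph{pointed}, and we then denote the image of $X\in\FF$ by $X$ again. A pointed $G$-operad is \emph{one-colored} if $\triv\to\s O$ is essentially surjective. Maps of one-colored operads are understood to be pointed. If $\s O$ is one-colored, then any functor from $\s O$ to a pointed $G$-operad that lies under $\triv$ and over $\Span$ preserves inert morphisms.

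Suppose $\s O$ is pointed. For $f:T\to Y$, let $\s O(f)$ be the fiber of $\Map_{\s O}(T,Y)$ over the span $T=T\to Y$. By (1), this is also the fiber of $\Map_{\s O}(X,Y)$ over any span $X\leftarrow T\to Y$ with right leg $f$. By (3), it is a product over the orbits of $Y$. For a finite $H$-set $T$, we put $\s O(T)=\s O(G\times_HT\to G/H)$.

A one-colored $G$-operad is \emph{unital} if $\s O(\varnothing)\simeq *$ for the empty $H$-set, for every $H$. It is \emph{reduced} if also $\s O(H/H)\simeq *$ for every $H$. The fibers of a reduced operad are contractible. Hence its pointing is unique, and every lift of an inert span is inert.

\begin{ex}
A \emph{transfer system} $I$ is a partial order $\to$ on the subgroups of $G$ that refines inclusion, is invariant under conjugation, and satisfies $K\cap M\to M$ whenever $K\to H$ and $M\subset H$. The spans whose right leg $f$ satisfies $G_t\to G_{f(t)}$ for all $t$ form a reduced $G$-operad $\s N_I\subset\Span$. These are the \emph{$N_\infty$ operads} in $\Op_G$. The least transfer system gives $\Einf$, and the greatest gives the commutative $G$-operad $\Span$ itself.
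\end{ex}

\subsection{Tensor products}\label{subsec:ten}
We write $\res_H\s O$ for the $H$-operad obtained by pulling $\s O$ back along induction of finite $H$-sets.

\begin{thm}[Stewart \cite{St1,St2}]\label{thm:stewart}\
\begin{enumerate}
\item There is a closed symmetric monoidal structure $\otimes$ on $\Op_G$ with unit $\triv$. Maps $\s O\otimes\s P\to\s Q$ correspond to functors $\s O\times\s P\to\s Q$ that lie over $\times:\Span\times\Span\to\Span$ and send pairs of inert morphisms to inert morphisms. The functors $\res_H$ preserve $\otimes$, and a tensor product of reduced operads is reduced.
\item If $\s C$ is a $G$-symmetric monoidal $\infty$-category, then so is the internal hom $\Hom(\Einf,\s C)$. Its fibers are the $\infty$-categories $\CAlg(\s C_H)$, and its norms are computed in $\s C$.
\item The map $\triv\to\Einf$ makes $\Einf$ an idempotent algebra. The map $\s Q\to\s Q\otimes\Einf$ is an equivalence if and only if the $\infty$-category $\Fun^\times(\res_H\s Q,\s S)$ of product-preserving functors is semiadditive for every $H$.
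\end{enumerate}
\end{thm}

Stewart proves (3) for every $N_\infty$ operad, but we only use the case of $\Einf$. Call a $G$-operad $\s Q$ \emph{semiadditive} if the $\infty$-category $\s Q$ is semiadditive.

\begin{cor}\label{cor:loc}
The functor $-\otimes\Einf$ is left adjoint to the inclusion of the semiadditive $G$-operads in $\Op_G$. If $\s Q$ is semiadditive, then so is every $\s P\otimes\s Q$. The operad $\Hom(\Einf,\s P)$ is always semiadditive.
\end{cor}

\begin{proof}
If $\s Q$ is semiadditive, then so are $\res_H\s Q$ and $\Fun^\times(\res_H\s Q,\s S)$. Conversely, $\s Q^{\op}$ is a full subcategory of $\Fun^\times(\s Q,\s S)$ that is closed under finite coproducts. Thus the semiadditive operads are exactly the $\Einf$-modules. The three claims are general properties of modules over an idempotent algebra \cite[\S4.8.2]{HA}.
\end{proof}

In particular, a pointing of a semiadditive $G$-operad extends uniquely to a map from $\Einf$.

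\section{Transfer categories}\label{sec:trcat}

We now introduce the algebraic side of the classification. After giving the definition, we describe the free objects, which we will use repeatedly as resolutions.

\subsection{Definitions}

\begin{defn}\label{defn:trcat}
A \emph{discrete $G$-transfer category} is a category $A$ whose objects are the subgroups of $G$, with $A(K,H)=\varnothing$ unless $K\subset H$, together with the following data.
\begin{enumerate}
\item[(a)] An action of $G$ on $A$ by functors $c_g$ that extend conjugation of subgroups. We require that $c_ka=a$ for $a\in A(K,H)$ and $k\in K$.
\item[(b)] Maps $r_M:A(K,H)\to A(K\cap M,M)$ for $M\subset H$. We require that $r_H$ is the identity, that $r_{M'}r_M=r_{M'}$ for $M'\subset M$, that $c_gr_M=r_{gMg^{-1}}c_g$, and that
\[
r_M(\id_H)=\id_M,\qquad r_M(b\circ a)=r_M(b)\circ r_{L\cap M}(a)
\]
for $a\in A(K,L)$ and $b\in A(L,H)$.
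\end{enumerate}
Morphisms are functors that fix the objects and commute with all $c_g$ and $r_M$. A \emph{transfer category} is a simplicial object in this category. We write $\TrCat$ for the $\infty$-category obtained by inverting the maps that are weak equivalences on every $A(K,H)$. We say that $A$ is \emph{reduced} if $A(H,H)\simeq *$ for every $H$.
\end{defn}

A transfer system is exactly a discrete transfer category in which every $A(K,H)$ has at most one element. The least one is the initial transfer category, which we denote by $\mathbf 1$.

Let $\Pi$ be the following category. Its objects are the maps of orbits $U\to Y$. Its morphisms from $U'\to Y'$ to $U\to Y$ are the commutative squares for which $U'\to Y'\times_YU$ is injective. Write $(K,H)$ for the projection $G/K\to G/H$. A morphism $(K',H')\to(K,H)$ is then a coset $gK$ with $H'\subset gHg^{-1}$ and $K'=H'\cap gKg^{-1}$. Letting it act by $r_{H'}c_g$, we see that a presheaf on $\Pi$ is a family $V(K,H)$ with conjugations and restrictions, but no composition. We call such a presheaf a \emph{collection}.

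\subsection{Free and reduced transfer categories}
The free transfer category $FV$ on a collection $V$ consists of the composable words in $V$. Conjugation acts letter by letter, and restriction is determined by the last formula in Definition \ref{defn:trcat}. Both preserve the length of a word.

Call $FV$ \emph{finite free} if $V$ is a finite coproduct of representables. Discrete transfer categories form a many-sorted algebraic variety. Therefore \cite[\S\S5.5.8--5.5.9]{HTT} identifies $\TrCat$ with the $\infty$-category of presheaves on the finite free transfer categories that take finite coproducts to products. In other words, $\TrCat$ is freely generated under sifted colimits by the finite free objects. The functors $A\mapsto A(K,H)$ preserve sifted colimits and are jointly conservative.

A \emph{pointed collection} is a collection under $\mathbf 1$. We call a pointed simplicial collection $V$ \emph{strictly reduced} if every $V(H,H)$ is a single point.

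\begin{lem}\label{lem:red}
The forgetful functor from $\TrCat$ to pointed collections of spaces has a left adjoint $\bar F$. If $V$ is strictly reduced, then
\[
\bar FV(K,H)=\coprod_{K=K_0<\dots<K_m=H}\ \prod_{i=1}^mV(K_{i-1},K_i).
\]
Every reduced transfer category is the geometric realization of a simplicial object whose terms have this form.
\end{lem}

\begin{proof}
On simplicial objects, the left adjoint $\bar FV$ is obtained from $FV$ by identifying the basepoints with identities. Filter it by word length. The $m$th stage attaches the words of length $m$ along the subcomplex of words that contain a basepoint. Thus $\bar F$ preserves weak equivalences, just as the James construction does, and the adjunction descends to $\infty$-categories. The formula is the reduced word description of $\bar FV$.

The forgetful functor is conservative and preserves sifted colimits, so every $A$ is the realization of its bar resolution. Suppose that $V$ is a pointed collection with every $V(H,H)$ contractible. These terms form a subcollection, and collapsing it to $\mathbf 1$ gives an equivalent strictly reduced collection. The formula then shows that $\bar FV$ is reduced. Hence, if $A$ is reduced, every term of its bar resolution has the stated form.
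\end{proof}

\begin{ex}\label{ex:Cp}
If $G=C_p$, then $\bar FV=V$ for every strictly reduced $V$. Thus a reduced $C_p$-transfer category is just a space $A(e,C_p)$ with a homotopy action of $C_p$. The empty space and the point are the two transfer systems.
\end{ex}

\section{Semiadditive operads}\label{sec:class}

In this section, we construct a $G$-operad from a transfer category, and we prove Theorem A. The proofs of Propositions \ref{prop:free} and \ref{prop:env} are deferred to Appendix \ref{app}.

\subsection{The operad of a transfer category}
Let $A$ be a discrete transfer category. A \emph{labelling} of a map $f:T\to Y$ in $\FF$ is a family of elements $a_t\in A(G_t,G_{f(t)})$, for $t\in T$, such that $a_{gt}=c_ga_t$. Let $A(f)$ be the set of labellings. By condition (a), it is a product of sets $A(K,H)$, with one factor for each orbit of $T$. We label a span by labelling its right leg. Given spans $X\leftarrow T\to Y$ and $Y\leftarrow T'\to Z$ with labellings $a$ and $a'$, we label their composite by
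\begin{equation}\label{eq:comp}
(t,t')\longmapsto a'_{t'}\circ r_{G_{t'}}(a_t),\qquad (t,t')\in T\times_YT'.
\end{equation}
This rule is associative and unital by condition (b).

Let $N$ be the Rezk nerve of $\Span$ \cite{Rezk}. A simplex $\sigma$ of $N$ is a string of spans
\[
X_0\longleftarrow T_1\stackrel{f_1}{\longrightarrow}X_1\longleftarrow\cdots\stackrel{f_n}{\longrightarrow}X_n.
\]
Formula \eqref{eq:comp} makes $\sigma\mapsto\prod_iA(f_i)$ a presheaf on the simplices of $N$. If $A$ is simplicial, we apply this construction degreewise. In either case we obtain a simplicial space $N^A$ over $N$, whose fiber over $\sigma$ is $\prod_iA(f_i)$. It is a Segal space. As a functor of $A$, it preserves weak equivalences and sifted colimits.

\begin{defn}
We write $\s N_A\to\Span$ for the $\infty$-category associated to the Segal space $N^A$.
\end{defn}

Thus the objects of $\s N_A$ are the finite $G$-sets, and its morphisms are the labelled spans. Precomposing with an inert span whose labels are identities does not change the labels, so these morphisms are cocartesian. The space of labelled spans from $X$ to $Y$ takes disjoint unions in either variable to products. It follows that $\s N_A$ is a one-colored semiadditive $G$-operad with $\s N_A(H/K)=A(K,H)$. For a transfer system $I$ we recover $\s N_I$, and in particular $\s N_{\mathbf 1}=\Einf$.

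\subsection{The classification}

\begin{prop}\label{prop:free}
Let $V$ be the coproduct of the representable collections on $(K_1,H_1),\dots,(K_r,H_r)$, and let $\s Q$ be a pointed semiadditive $G$-operad. Evaluation on the generators is an equivalence
\[
\Map_{\Einf/}(\s N_{FV},\s Q)\simeq\prod_i\s Q(H_i/K_i).
\]
\end{prop}

\begin{prop}\label{prop:env}
Let $\s O$ be a unital $G$-operad. Then $\s O\otimes\Einf$ is one-colored, and $\s O\to\s O\otimes\Einf$ is an equivalence on operations of every arity $H/K$. Moreover, $(\s O\otimes\Einf)(T)$ is the product of the spaces $\s O(U)$ over the orbits $U\subset T$.
\end{prop}

\begin{thm}\label{thm:class}
The functor $A\mapsto\s N_A$ from $\TrCat$ to pointed semiadditive $G$-operads has a right adjoint $\s Q\mapsto A_{\s Q}$, and $A_{\s Q}(K,H)\simeq\s Q(H/K)$. The functor $A\mapsto\s N_A$ is fully faithful, and its essential image consists of the one-colored semiadditive $G$-operads.
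\end{thm}

\begin{proof}
Pointed maps $\s N_A\to\s Q$ are the same as functors under $\Einf$ and over $\Span$. The functor $A\mapsto N^A$ preserves sifted colimits, and passing from a simplicial space to its associated $\infty$-category is a left adjoint. Hence $A\mapsto\Map_{\Einf/}(\s N_A,\s Q)$ takes sifted colimits to limits. By Proposition \ref{prop:free}, it takes finite coproducts of finite free objects to products. It is therefore represented by a transfer category $A_{\s Q}$, and $A_{\s Q}(K,H)\simeq\s Q(H/K)$.

On morphism spaces, the unit of the adjunction is the identification $A(K,H)\simeq\s N_A(H/K)$. Thus the left adjoint is fully faithful.

Now suppose that $\s Q$ is one-colored. The counit $\s N_{A_{\s Q}}\to\s Q$ is essentially surjective, and it is an equivalence on operations of every arity $H/K$. In a pointed semiadditive $G$-operad, a finite $G$-set is the coproduct of its orbits. Hence the space of operations of arity $T$ is the product of those whose arities are the orbits of $T$. It follows that the counit is also fully faithful.
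\end{proof}

Together with Corollary \ref{cor:loc}, these results prove Theorem A.

\begin{defn}
The \emph{transfer category} $A_{\s O}$ of a unital $G$-operad $\s O$ is that of $\s O\otimes\Einf$. The \emph{support} $I_{\s O}$ is the transfer system of all pairs $(K,H)$ with $A_{\s O}(K,H)\neq\varnothing$.
\end{defn}

Thus $A_{\s O}(K,H)\simeq\s O(H/K)$, and $A_{\s O}$ is reduced if $\s O$ is. Since $\res_H\s N_A$ is the operad of the restriction of $A$ to the subgroups of $H$, the construction $\s O\mapsto A_{\s O}$ commutes with restriction.

\begin{ex}
For the little disks operad of a representation $V$, the space $A(K,H)$ is equivalent to the space of $H$-embeddings $H/K\to V$. This is the set of $v\in V$ whose stabilizer in $H$ is $K$. If $K$ is maximal in $H$, it is $V^K\setminus V^H$, which is homotopy equivalent to a sphere or is empty.
\end{ex}

\section{Algebraic spheres}\label{sec:sphere}

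In this section, we define the spheres of a transfer category, give their universal property, and show that they detect transfer systems.

\begin{defn}\label{defn:sphere}
Let $A$ be a transfer category, and let $L\subset H$. Consider the bisimplicial space whose $(p,q)$-simplices are the strings of $p+1+q$ morphisms
\[
K_0\to\dots\to K_p\to H\to\dots\to H
\]
in $A$ with $L\subset K_0$ and $K_p<H$. Let $S_A(L,H)$ be its realization. The elements of $L$ act trivially on these strings. Therefore conjugation and inclusion make $H/L\mapsto S_A(L,H)$ an $H$-space $S^H(A)$. For a unital $G$-operad, we put $S^H(\s O)=S^H(A_{\s O})$.
\end{defn}

The functor $S^H$ preserves weak equivalences and sifted colimits, because it is a realization of finite sums of finite products of morphism spaces. If $A$ is reduced, then $S_A(L,H)$ is the classifying space of the $\infty$-category of morphisms $K\to H$ in $A$ with $L\subset K<H$. In particular, $S_A(L,H)\simeq A(L,H)$ when $L$ is maximal in $H$.

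\begin{ex}\label{ex:family}
For a transfer system $I$, the space $S_I(L,H)$ is the nerve of the poset of all $K$ with $L\subset K<H$ and $K\to H$. This poset is closed under intersection, so it is empty or has a least element. Thus $S^H(I)$ is the universal space for the family generated by the proper subgroups $K$ with $K\to H$.
\end{ex}

\begin{ex}\label{ex:BZ}
Let $Z$ be a $G$-space, given as a simplicial presheaf on $\Orb$. Define a reduced transfer category $B_Z$ by letting $B_Z(K,G)=Z^K$ for $K<G$, and $B_Z(K,H)=*$ for all other $K\subset H$. The composite $K\to L\to G$ is given by the map $Z^L\to Z^K$ when $L<G$, and conjugation comes from $Z$. The poset of proper subgroups containing $L$ has least element $L$. Therefore $S_{B_Z}(L,G)\simeq Z^L$ for $L<G$, and $S_{B_Z}(L,H)\simeq *$ for $L<H<G$.
\end{ex}

\begin{lem}\label{lem:adj}
There is a natural equivalence $\Map_{\TrCat}(A,B_Z)\simeq\Map(S^G(A),Z)$.
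\end{lem}

\begin{proof}
First let $A$ and $Z$ be discrete. A morphism $A\to B_Z$ is a family of maps $A(K,G)\to Z^K$, for $K<G$, that is compatible with conjugation and precomposition and is invariant under $A(G,G)$. This is the same as a map $\pi_0S^G(A)\to Z$.

Now let $A=FV$ be finite free. A word from a proper subgroup to $G$ factors uniquely as a word between proper subgroups, then a letter in some $V(K,G)$ with $K<G$, and then a word in $V(G,G)$. Thus $S_A(L,G)$ is the two-sided bar construction on a free bimodule, and
\[
S_A(L,G)\simeq\coprod_{L\subset K<G}V(K,G).
\]
So $S^G(A)\simeq\pi_0S^G(A)$. This is a finite $G$-set, with one orbit $G/K$ for each generator of type $(K,G)$ with $K<G$. Applying the first paragraph degreewise in $Z$ gives the natural equivalence for finite free $A$. Both sides take sifted colimits in $A$ to limits, so it extends to all $A$.
\end{proof}

\begin{prop}\label{prop:detect}
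A reduced transfer category $A$ is equivalent to a transfer system if and only if every space $S_A(L,H)$ is empty or contractible.
\end{prop}

\begin{proof}
Necessity is Example \ref{ex:family}. For sufficiency, we show by induction on $|H:L|$ that $A(L,H)$ is empty or contractible. Then $A\to\pi_0A$ is an equivalence onto a transfer system.

Suppose that $L<H$ and $A(L,H)\neq\varnothing$. For $L\subset K<H$, the space $A(L,K)$ is nonempty by restriction, and hence contractible by induction. Let $\s D$ be the $\infty$-category of morphisms $K\to H$ with $L\subset K<H$. The full subcategory $\s D_0$ on which $K=L$ is the space $A(L,H)$. The comma category of $\s D_0$ over an object $K\to H$ is $A(L,K)\simeq *$. Quillen's Theorem A now gives $A(L,H)\simeq S_A(L,H)$. The right side is nonempty, so it is contractible.
\end{proof}

\section{Operadic tensor products}\label{sec:join}

We now prove Theorem B. By Theorem \ref{thm:stewart}, a map out of $\s O\otimes\s P$ is a functor out of $\s O\times\s P$. We therefore extend the definition of the sphere to arbitrary simplicial spaces over $N$, where products are easy to compute.

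\subsection{Spheres of simplicial spaces}
A \emph{path} in a simplex $\sigma=(X_0\leftarrow T_1\to\dots\to X_n)$ of $N$ is an element of $T_1\times_{X_1}\dots\times_{X_{n-1}}T_n$, or of $X_0$ if $n=0$. Paths form a $G$-set, and they restrict along all simplicial operators. For a simplicial space $\s X$ over $N$ and a subgroup $L$, let $\widetilde{\s X}^L_n$ be the space of $n$-simplices of $\s X$ equipped with an $L$-fixed path in their image in $N$. We define unions of components
\[
J'_{p,q}(\s X)^L\subset J_{p,q}(\s X)^L\subset\widetilde{\s X}^L_{p+1+q}
\]
as follows. In $J$, the restriction of the path to the last $q+1$ vertices is $G$-fixed. In $J'$, we also require that its restriction to the edge from vertex $p$ to vertex $p+1$ is not $G$-fixed. These are bisimplicial $G$-spaces. Put
\[
s(\s X)=|J'(\s X)|\qquad\text{and}\qquad\kappa(\s X)=|\widetilde{\s X}^G|.
\]
Both functors preserve colimits, because colimits of spaces are universal.

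For each $q$, the augmentation $J_{\bullet,q}(\s X)^L\to\widetilde{\s X}^G_q$ has extra degeneracies. Hence $|J(\s X)|$ is the space $\kappa(\s X)$ with trivial $G$-action, and we obtain a map $s(\s X)\to\kappa(\s X)$.

\begin{lem}\label{lem:kunneth}
Regard $\s X\times\s Y$ as a simplicial space over $N$ using the product of spans. Then $s(\s X\times\s Y)$ is the pushout of
\[
s(\s X)\times\kappa(\s Y)\longleftarrow s(\s X)\times s(\s Y)\longrightarrow\kappa(\s X)\times s(\s Y).
\]
\end{lem}

\begin{proof}
A path in a product is a pair of paths, and it is fixed if and only if both of them are. Thus $J(\s X\times\s Y)=J(\s X)\times J(\s Y)$. Inside it, $J'(\s X\times\s Y)$ is the union of $J'(\s X)\times J(\s Y)$ and $J(\s X)\times J'(\s Y)$, whose intersection is $J'(\s X)\times J'(\s Y)$. Realization preserves finite products and pushouts.
\end{proof}

\begin{lem}\label{lem:corep}
There is a natural equivalence $\Map_{/N}(\s X,N^{B_Z})\simeq\Map(s(\s X),Z)$.
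\end{lem}

\begin{proof}
Both sides take colimits in $\s X$ to limits. It is therefore enough to give a natural equivalence when $\s X$ is a simplex $\sigma:\Delta^n\to N$.

Let $\Gamma$ be the directed $G$-graph with vertices $\coprod X_i$ and edges $\coprod T_i$. Then $\widetilde{\s X}^L$ is the nerve of the free category on $\Gamma^L$. Let $D(\sigma)$ be the $G$-set of edges that are not $G$-fixed but have a $G$-fixed target. The space $s(\sigma)^L$ is the two-sided bar construction on the bimodule of directed walks in $\Gamma^L$ that end in $\Gamma^G$ but do not lie in $\Gamma^G$. Such a walk factors uniquely as a walk in $\Gamma^L$, then an edge of $D(\sigma)^L$, and then a walk in $\Gamma^G$. The bimodule is therefore free, and $s(\sigma)\simeq D(\sigma)$. Under this equivalence, a simplicial operator sends an element of a composite span to its last step that is not $G$-fixed.

On the other hand, a labelling of $\sigma$ by $B_Z$ is exactly a $G$-map $D(\sigma)\to Z$. By \eqref{eq:comp}, an element of a composite span inherits the label of its last step that is not $G$-fixed. So the two presheaves agree when $Z$ is discrete. The general case follows degreewise, since $D(\sigma)$ is a finite $G$-set.
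\end{proof}

We write $N\s O$ for the Rezk nerve of a $G$-operad.

\begin{lem}\label{lem:kappa}
If $\s O$ is reduced, then $\kappa(N\s O)$ is contractible.
\end{lem}

\begin{proof}
Fix a space $Z$, and consider the simplicial space over $N$ whose fiber over $\sigma$ is $\Map(\kappa(\sigma),Z)$. In the notation of the previous proof, $\kappa(\sigma)$ is equivalent to the graph $\Gamma^G$. So this is a Segal space. An object over $X$ is a function $X^G\to Z$. A morphism over $X\leftarrow T\to Y$ assigns to each $t\in T^G$ a path in $Z$ between the values at its two ends.

A morphism over an inert span is determined by its source, and it is always cocartesian. In particular, the Segal space is complete. The mapping spaces take disjoint unions in either variable to products. We thus have the nerve of a semiadditive $G$-operad $\s Q$, and every functor $\s O\to\s Q$ over $\Span$ is a map of $G$-operads. Since $\kappa$ preserves colimits,
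\[
\Map(\kappa(N\s O),Z)\simeq\Map_{\Op_G}(\s O,\s Q).
\]

Restriction to $\triv$ maps the right side to $Z$. By Corollary \ref{cor:loc} and Theorem \ref{thm:class}, the fiber over $z$ is $\Map(A_{\s O},B)$, where $B$ is the transfer category of $\s Q$ pointed at $z$. Every $B(K,H)$ is contractible except possibly $B(G,G)$. The only morphism of $\Pi$ with source $(G,G)$ is the identity. Hence a map of collections $V\to B$ is the same as a map $V(G,G)\to B(G,G)$. It follows that $\Map(\bar FV,B)\simeq *$ for every strictly reduced $V$, and so $\Map(A_{\s O},B)\simeq *$ by Lemma \ref{lem:red}.

Thus evaluation at a point gives $\Map(\kappa(N\s O),Z)\simeq Z$ for every $Z$.
\end{proof}

\subsection{The join formula}

\begin{thm}\label{thm:join}
If $\s O$ and $\s P$ are reduced $G$-operads, then there is a natural equivalence $S^H(\s O\otimes\s P)\simeq S^H(\s O)*S^H(\s P)$ for every $H\subset G$.
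\end{thm}

\begin{proof}
Tensor products and transfer categories commute with restriction, so we may assume that $H=G$. Let $Z$ be a $G$-space. The operad $\s N_{B_Z}$ is reduced. Hence its pointing is unique, all of its lifts of inert spans are inert, and its Rezk nerve is $N^{B_Z}$. By Lemma \ref{lem:adj}, Theorem \ref{thm:class}, Corollary \ref{cor:loc}, and Lemma \ref{lem:corep}, in that order, we have
\[
\Map(S^G(\s O),Z)\simeq\Map(A_{\s O},B_Z)\simeq\Map_{\Op_G}(\s O,\s N_{B_Z})\simeq\Map(s(N\s O),Z).
\]
So $S^G(\s O)\simeq s(N\s O)$, and likewise for $\s P$.

By Theorem \ref{thm:stewart}(1), a map $\s O\otimes\s P\to\s N_{B_Z}$ is the same as a functor $\s O\times\s P\to\s N_{B_Z}$ over $\Span$. The same argument therefore gives $S^G(\s O\otimes\s P)\simeq s(N\s O\times N\s P)$. By Lemmas \ref{lem:kunneth} and \ref{lem:kappa}, this is the pushout of the two projections out of $S^G(\s O)\times S^G(\s P)$, which is the join.
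\end{proof}

\begin{cor}\label{cor:BH}
Let $\s O$ and $\s P$ be reduced $G$-operads, and suppose that $\s O$ is semiadditive. Then $\s O\otimes\s P$ is an $N_\infty$ operad if and only if the join $S^H(\s O)^L*S^H(\s P)^L$ is empty or contractible for all $L<H$. In that case its transfer system is $I_{\s O}\vee I_{\s P}$. In particular, $\s N_I\otimes\s N_J\simeq\s N_{I\vee J}$ for all transfer systems $I$ and $J$.
\end{cor}

\begin{proof}
The operad $\s O\otimes\s P$ is reduced and semiadditive, so it is the operad of its transfer category. The criterion now follows from Theorem \ref{thm:join} and Proposition \ref{prop:detect}.

The maps $\s O\to\s O\otimes\s P\leftarrow\s P$ show that the support contains $I_{\s O}\vee I_{\s P}$. Conversely, a product of maps $f\times g$ is a composite of a pullback of $f$ and a pullback of $g$. Hence $\s O\times\s P\to\Span$ lands in $\s N_{I_{\s O}\vee I_{\s P}}$, which gives the other inclusion. The last claim follows from Example \ref{ex:family}, because the spaces that are empty or contractible are closed under joins.
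\end{proof}

\begin{ex}\label{ex:root}
Let $G\neq e$. Regard a space $X$ as a $G$-space with trivial action, and let $\s O_X=\s N_{B_X}$. By Example \ref{ex:BZ} and Corollary \ref{cor:BH}, the operad $\s O_X\otimes\s O_Y$ is the commutative $G$-operad if and only if $X*Y$ is contractible. This happens when $X$ and $Y$ are Moore spaces for $\mathbb Z/2$ and $\mathbb Z/3$. It also happens when $X=Y$ is acyclic but not contractible. None of these factors is an $N_\infty$ operad.
\end{ex}

For $G=C_p$, Example \ref{ex:Cp} and Theorem \ref{thm:join} give a complete description. The reduced semiadditive $C_p$-operads are the spaces with a homotopy $C_p$-action, and their tensor product is the join.

\section{Algebras}\label{sec:alg}

By Theorem \ref{thm:class}, the $N_\infty$ structures on a commutative algebra form a mapping space in $\TrCat$. We filter such mapping spaces in \S\ref{subsec:tower} and deduce Theorem C in \S\ref{subsec:norms}. Group actions on spaces in this section are homotopy actions.

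\subsection{A tower for mapping spaces}\label{subsec:tower}
List the conjugacy classes of pairs $K<H$ in order of increasing index. Within each index, list them in order of increasing $|H|$. Let $\Pi_n\subset\Pi$ be the full subcategory on the pairs $(H,H)$ and the first $n$ classes. It is closed under restriction and under passage to subintervals.

Definition \ref{defn:trcat} and Lemma \ref{lem:red} therefore make sense with $\Pi_n$ in place of $\Pi$. Truncation to $\Pi_n$ commutes with $\bar F$ and with sifted colimits. We write $\Map_n(A,B)$ for the space of maps between truncations.

Let $\alpha=(K,H)$ represent the $n$th class. Its automorphism group in $\Pi$ is $W=(N_GK\cap N_GH)/K$. Every noninvertible morphism into $\alpha$ has source in $\Pi_{n-1}$, and there is no morphism from $\alpha$ to an object of $\Pi_{n-1}$. Define $W$-spaces
\[
\Lambda A=\operatorname*{hocolim}_{\substack{K=K_0<\dots<K_m=H\\ m\geq2}}\ \prod_{i=1}^mA(K_{i-1},K_i)
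\qquad\text{and}\qquad
\mathsf MA=\operatorname*{holim}_{\substack{\beta\to\alpha\\ \beta\in\Pi_{n-1}}}A(\beta).
\]
The colimit is over the poset of chains, with maps given by composition.

Composition and restriction give natural $W$-maps $\Lambda A\to A(\alpha)\to\mathsf MA$. Their composite is already defined on the truncation to $\Pi_{n-1}$, since we may restrict the factors before composing them. All of this holds strictly for transfer categories whose morphism spaces are Kan complexes, using the maps from the homotopy colimit to the colimit and from the limit to the homotopy limit. Consequently, a point of $\Map_{n-1}(A,B)$ determines a square of $W$-spaces
\begin{equation}\label{eq:square}
\begin{CD}
\Lambda A @>>> B(\alpha)\\
@VVV @VVV\\
A(\alpha) @>>> \mathsf MB.
\end{CD}
\end{equation}

\begin{prop}\label{prop:tower}
Let $A$ and $B$ be transfer categories, with $A$ reduced. Then $\Map_0(A,B)\simeq *$, and the fibers of $\Map_n(A,B)\to\Map_{n-1}(A,B)$ are the spaces of $W$-equivariant lifts in the squares \eqref{eq:square}.
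\end{prop}

\begin{proof}
The truncation of $A$ to $\Pi_0$ is equivalent to the initial object, which proves the first claim. For the second, we must show that the square
\[
\begin{CD}
\Map_n(A,B) @>>> \Map_W(A(\alpha),B(\alpha))\\
@VVV @VVV\\
\Map_{n-1}(A,B) @>>> \Map_W(\Lambda A,B(\alpha))\times_{\Map_W(\Lambda A,\mathsf MB)}\Map_W(A(\alpha),\mathsf MB)
\end{CD}
\]
is cartesian. Each corner takes sifted colimits in $A$ to limits. By Lemma \ref{lem:red}, we may assume that $A=\bar FV$ with $V$ strictly reduced.

In this case, $A(\alpha)$ is the disjoint union of $V(\alpha)$ and the space of words of length at least two. The contribution of such a word to $\Lambda A$ is the nerve of the poset of nonempty sets of its break points, which is contractible. Hence $A(\alpha)\simeq\Lambda A\sqcup V(\alpha)$. The right vertical map is therefore the product of the identity of $\Map_W(\Lambda A,B(\alpha))$ with
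\[
\Map_W(V(\alpha),B(\alpha))\longrightarrow\Map_W(V(\alpha),\mathsf MB).
\]
The left column consists of the spaces of pointed maps $V\to B$ over $\Pi_n$ and over $\Pi_{n-1}$. The square is now cartesian by the usual description of presheaves on $\Pi_n$: such a presheaf is a presheaf on $\Pi_{n-1}$ together with a $W$-space over its matching object at $\alpha$.
\end{proof}

\subsection{Norms on a commutative algebra}\label{subsec:norms}
Let $\s C$ be a $G$-symmetric monoidal $\infty$-category, and let $R\in\CAlg(\s C_G)$. We write $R$ for its restrictions as well. The algebra $R$ is a pointing of the semiadditive $G$-operad $\Hom(\Einf,\s C)$. Let $B_R$ be the transfer category of this pointed operad. By Theorem \ref{thm:stewart}(2),
\[
B_R(K,H)\simeq\Map_{\CAlg(\s C_H)}(N_K^HR,R).
\]
For a unital $G$-operad $\s O$, we have $\Map(\s O\otimes\Einf,\s C)\simeq\Map(\s O,\Hom(\Einf,\s C))$. By Corollary \ref{cor:loc} and Theorem \ref{thm:class}, the space of $(\s O\otimes\Einf)$-algebra structures that extend $R$ is therefore
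\begin{equation}\label{eq:str}
\Map_{\TrCat}(A_{\s O},B_R).
\end{equation}
For reduced $\s O$, Proposition \ref{prop:tower} gives a finite tower for this space. We now identify its terms when $\s O=\s N_I$.

\begin{proof}[Proof of Theorem C]
Apply Proposition \ref{prop:tower} to $A=I$ and $B=B_R$. If $K\to H$ does not hold, then $A(\alpha)$ and $\Lambda A$ are both empty, so the stage is an equivalence. If $K\to H$ holds, then $A(\alpha)=*$. By transitivity and restriction, a chain from $K$ to $H$ consists of transfers if and only if each of its terms transfers to $H$. Thus $\Lambda A$ is the barycentric subdivision of $\Delta_I(K,H)$.

It remains to identify $\mathsf MB_R$. A noninvertible morphism into $\alpha$ amounts to a noninvertible map of orbits $Y\to G/H$, together with an orbit $U$ of $Y\times_{G/H}G/K$. Forgetting $U$ is a discrete opfibration. Hence $\mathsf MB_R$ is the limit over $Y$ of the products $\prod_UB_R(U\to Y)$. For $Y=G/M$ with $M<H$, this product is the space of operations of arity $\res^H_M(H/K)$ in $\Hom(\Einf,\s C)$. That space is $\Map_{\CAlg(\s C_M)}(\res^H_MN_K^HR,R)$.

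If $\Delta_I(K,H)$ is contractible, then the left side of \eqref{eq:square} is an equivalence, so the space of lifts is contractible.
\end{proof}

\begin{ex}
Let $G$ be a $p$-group and let $I$ be the greatest transfer system. Write $\Phi$ for the Frattini subgroup of $H$. If $\Phi\not\subset K$, then the inclusions $L\subset L\Phi\supset K\Phi$ contract $\Delta_I(K,H)$. Otherwise, $K$ is normal in $H$ and $H/K\cong\mathbb F_p^r$. In that case $\Delta_I(K,H)$ is the Tits building of $\mathbb F_p^r$. So an $N_\infty$ structure consists of a norm for each conjugacy class of inclusions of index $p$, and a coherence for each conjugacy class of elementary abelian sections of rank at least two.
\end{ex}

\begin{cor}\label{cor:cyclic}
Let $G=C_{p^n}$, with subgroups $e=G_0<\dots<G_n=G$. The space of $G$-commutative algebra structures that extend $R$ is
\[
\prod_{i=1}^n\fib\Big(\Map(N_{G_{i-1}}^{G_i}R,R)\longrightarrow\Map(R^{\otimes p},R)^{hC_p}\Big)^{h(G/G_{i-1})}.
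\]
Here the two mapping spaces are taken in $\CAlg(\s C_{G_i})$ and $\CAlg(\s C_{G_{i-1}})$, and the fiber is taken over the multiplication of $R$.
\end{cor}

\begin{proof}
Only the pairs $\alpha=(G_{i-1},G_i)$ contribute, and for these $\Delta_I$ is empty and $W=G/G_{i-1}$. Every proper subgroup of $G_i$ lies in $G_{i-1}$. Hence the limit in Theorem C is the space of homotopy fixed points for $G_i/G_{i-1}$. For the same reason, every noninvertible morphism into $\alpha$ has source in $\Pi_0$. So the bottom map of the square is the multiplication, independently of the earlier stages, and the tower is a product.
\end{proof}

Finally, we note when homotopy classes are enough.

\begin{cor}
Suppose that every space $\Map_{\CAlg(\s C_H)}(N_K^HR,R)$ is homotopy discrete. Then the space of $\s N_I$-algebra structures that extend $R$ is discrete. Its points are the families of homotopy classes of algebra maps $n_K^H:N_K^HR\to R$, for $K\to H$ in $I$, that are invariant under conjugation and satisfy $n_H^H=\id$, transitivity, and the double coset formula.
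\end{cor}

\begin{proof}
The transfer category $B_R$ is equivalent to the discrete one $\pi_0B_R$. By \eqref{eq:str}, the space in question is the set of morphisms $I\to\pi_0B_R$. The listed conditions say that a family of classes is such a morphism.
\end{proof}

\appendix
\section{Semiadditive envelopes}\label{app}

We prove Propositions \ref{prop:free} and \ref{prop:env}. In both cases, we construct a semiadditive $\infty$-category $\s L$ by a universal property and then compute its mapping spaces. The method is to use the fact that $\Map_{\s L}(X,-)$ corepresents evaluation at $X$ on additive functors $\s L\to\CMon$. Recall that the free commutative monoid on a space $C$ is $\coprod_k(C^k)_{h\Sigma_k}$. We call a span $X\leftarrow T\to Y$ \emph{connected} if $T$ is an orbit.

\subsection{Free transfer categories}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $\s J_i$ be the opposite of the category of orbits over $G/H_i$. Define functors $u_i,v_i:\s J_i\to\FF^{\op}\to\Einf$ by
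\[
u_i(Y)=Y\times_{G/H_i}G/K_i\qquad\text{and}\qquad v_i(Y)=Y.
\]
Label the projections $u_i(Y)\to Y$ by the restrictions of the $i$th generator. This gives a natural transformation $u_i\to v_i$ in $\s N_{FV}$.

Let $\s L$ be the semiadditive $\infty$-category obtained from $\Einf$ by freely adjoining natural transformations $u_i\to v_i$. It is a pushout of small semiadditive $\infty$-categories. The functor $\Einf\to\s L$ is essentially surjective, because the full subcategory on its image has the same universal property. We claim that $\s L\to\s N_{FV}$ is fully faithful, and hence an equivalence.

By \cite[Proposition C.5]{BaHo}, additive functors $\Einf\to\CMon$ are the same as functors $M:\Orb^{\op}\to\CMon$. An additive functor on $\s L$ is thus such an $M$ together with maps $Mu_i\to Mv_i$. The left adjoint to restriction along $\s J_i\to\Orb^{\op}$ is given by summing over the maps $Y\to G/H_i$. So these data amount to a single map $\Psi M\to M$, where
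\[
\Psi M(Y)=\bigoplus_i\ \bigoplus_{Y\to G/H_i}\ \bigoplus_{\text{orbits }U\subset u_i(Y)}M(U).
\]
By the definition of $\Pi$, the indexing set is equivalent to the groupoid of orbits $U$ over $Y$ equipped with a labelling of $U\to Y$ by $V$. The functor $\Psi$ preserves coproducts. Therefore the free additive functor on $\s L$ generated by $M$ is $\bigoplus_{n\geq0}\Psi^nM$. Taking $M=\Map_{\Einf}(X,-)$, we get
\[
\Map_{\s L}(X,-)\simeq\bigoplus_{n\geq0}\Psi^nM,
\]
since both sides corepresent evaluation at $X$.

Now let $M_n(Y)\subset\Map_{\s N_{FV}}(X,Y)$ consist of the spans all of whose labels are words of length $n$. Restriction preserves length, so $M_n$ is a functor on $\Orb^{\op}$. We have $M_0=M$ and $\Map_{\s N_{FV}}(X,-)=\bigoplus_nM_n$. Each $M_n(Y)$ is the free commutative monoid on its groupoid of connected spans.

Consider a connected span $X\leftarrow T\to Y$ in $M_{n+1}(Y)$, and choose $t\in T$. If the last letter of the label at $t$ has source $L$, then $T\to Y$ factors through the quotient $U=G/L$ of $T$. The labelling splits into a labelling of $T\to U$ by words of length $n$ and a labelling of $U\to Y$ by $V$. This decomposition is unique up to unique isomorphism. Hence the structure map $\Psi M_n\to M_{n+1}$ is an equivalence on generators, and so it is an equivalence. This proves the claim.

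It follows that $\Map_{\Einf/}(\s N_{FV},\s Q)$ is the product over $i$ of the spaces of natural transformations $u_i\to v_i$ in $\s Q$ that lie over the projections in $\Span$. The category $\s J_i$ has the initial object $G/H_i$, and $u_i$ sends every morphism to a cocartesian morphism of $\s Q$. So $u_i$ is a relative left Kan extension of its value at $G/H_i$ \cite[\S4.3.2]{HTT}. Such a natural transformation is therefore the same as its component at $G/H_i$, which is a point of $\s Q(H_i/K_i)$.
\end{proof}

\subsection{Unital operads}

\begin{proof}[Proof of Proposition \ref{prop:env}]
Let $\eta:\s O\to\s L$ be the initial product-preserving functor to a semiadditive $\infty$-category. As above, it is essentially surjective. Let $C(X,Y)\subset\Map_{\s O}(X,Y)$ be the union of the components that lie over connected spans. We claim that $\eta$ exhibits $\Map_{\s L}(X,Y)$ as the free commutative monoid on $C(X,Y)$.

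Since $\s O$ is unital, $\varnothing$ is a zero object of $\s O$. The powers $X^n$ therefore form a contravariant functor on the category $\Fin_*$ of finite pointed sets $n_+$. Put
\[
E(n_+,Y)=\Map_{\s O}(X^n,Y).
\]
In the pointed $\infty$-category $\Fun^\times(\s O,\s S)$, the object $E(n_+,-)$ is the wedge of $n$ copies of $\Map_{\s O}(X,-)$. Thus $E$ is the free reduced $\Gamma$-object on this functor. Regard $\CMon$ as the full subcategory of special $\Gamma$-spaces. Then $\Map(E,M)\simeq M(X)$ for every product-preserving $M:\s O\to\CMon$.

Let $\widehat E(Y)$ be the reflection of the $\Gamma$-space $E(-,Y)$ into $\CMon$. To compute it, note that a point of $E(n_+,Y)$ lies over a span $X\leftarrow T\to Y$ equipped with a function $T/G\to\{1,\dots,n\}$. Let $E^0(n_+)$ be the union of the components on which this function is a bijection.

Recall that a map $k_+\to n_+$ is \emph{inert} if each nonbasepoint has exactly one preimage, and \emph{active} if only the basepoint maps to the basepoint. The spaces $E^0(n_+)$ are preserved by inert maps. Every map factors uniquely, up to isomorphism, as an inert map followed by an active one. So the left Kan extension of $E^0$ to $\Fin_*$ has values
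\[
n_+\longmapsto\coprod_{k\geq0}\big(E^0(k_+)\times\{1,\dots,n\}^k\big)_{h\Sigma_k}.
\]
This Kan extension maps to $E(-,Y)$ by an equivalence. When $\s O=\Span$, this says that the $k$ orbits of $T$ can be numbered uniquely up to $\Sigma_k$. In general, an active map $k_+\to n_+$ induces an inert morphism $X^n\to X^k$ of $\s O$. Precomposition with it is an equivalence on the fibers over spans, so the general case is a pullback of the case of $\Span$.

The restriction of a special $\Gamma$-space to the inert maps is right Kan extended from $1_+$. Hence maps from $E(-,Y)$ to a special $\Gamma$-space are the same as maps from $E^0(1_+)=C(X,Y)$ to its underlying space. Thus $\widehat E(Y)$ is the free commutative monoid on $C(X,Y)$.

By unitality, $C(X,Y\sqcup Y')\simeq C(X,Y)\sqcup C(X,Y')$, and each projection sends the other summand to the zero map. Also $C(X,\varnothing)=\varnothing$. It follows that $\widehat E$ preserves finite products. It corepresents $M\mapsto M(X)$, so it is $\Map_{\s L}(X,-)$. This proves the claim.

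Since $\Span$ is semiadditive, the functor $\s O\to\Span$ extends to $\s L$. By the claim, the fiber of $\Map_{\s L}(X,Y)$ over a span $X\leftarrow T\to Y$ is
\begin{equation}\label{eq:fiber}
\prod_{\text{orbits }U\subset T}\s O(U\to Y).
\end{equation}
Precomposition with an inert morphism of $\s O$ preserves connected spans and is an equivalence on each factor of \eqref{eq:fiber}. Hence $\eta$ sends inert morphisms to cocartesian morphisms, which gives condition (1) of Definition \ref{defn:op}. Condition (2) follows from \eqref{eq:fiber} and the essential surjectivity of $\eta$. Condition (3) holds because $\eta$ preserves products. Thus $\s L$ is a one-colored semiadditive $G$-operad.

Let $\s Q$ be any semiadditive $G$-operad. Product-preserving functors $\s O\to\s Q$ over $\Span$ extend uniquely to $\s L$, and the extension preserves inert morphisms exactly when the original functor does. So $\s L$ is the reflection of $\s O$ into semiadditive $G$-operads, and $\s L\simeq\s O\otimes\Einf$ by Corollary \ref{cor:loc}. The proposition now follows from \eqref{eq:fiber}.
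\end{proof}

\end{document}
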